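\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb A}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\bh}{h_\sharp}
\newcommand{\bG}{\Gamma_\sharp}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fC}{\mathfrak C}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A series construction for a thin film model]{A series construction for a thin film model with insoluble surfactant}
\author{Claude}
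\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruell and Granero-Belinch\'on on global existence, exponential decay and uniqueness for a gravity driven thin film with insoluble surfactant and medium sized data in the Wiener algebra. The solution is the sum of its expansion in powers of the data, and convergence follows from a single induction. No compactness, contraction or continuation argument is used. For the capillary driven film we show that their theorem is false as printed and that an estimate in its proof fails. We prove a version in which the Wiener norm carries an explicit weight.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{surfactant} lowers the surface tension of the liquid on which it lies. If it is spread unevenly over a thin film, it sets the liquid in motion and is in turn carried by the flow. In the lubrication model of Jensen \& Grotberg \cite{JG}, with surface tension $1-\Gamma$, the film height $h$ and the surfactant concentration $\Gamma$ solve
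\begin{equation}\label{eq:system}
\begin{aligned}
\pat h&=\pax\Big[\frac{h^2}{2}\pax\Gamma+\Big(\frac{\cG}{3}h^3-\frac{\cA}{h}\Big)\pax h-\frac{\cS}{3}h^3\pax^3h\Big],\\
\pat\Gamma&=\pax\Big[(h\Gamma+\cD)\pax\Gamma+\Big(\frac{\cG}{2}h^2-\frac{3\cA}{2h^2}\Big)\Gamma\pax h-\frac{\cS}{2}h^2\Gamma\pax^3h\Big].
\end{aligned}
\end{equation}
The constants $\cG,\cD>0$ and $\cA,\cS\geq0$ measure gravity, surface diffusion, van der Waals forces and capillarity. We take $x\in\TT=\mathbb R/2\pi\ZZ$. The film is called \emph{gravity driven} if $\cS=0$ and \emph{capillary driven} if $\cS>0$.

\medskip

Nonnegative weak solutions for models of this type were constructed by Garcke \& Wieland \cite{GW} and by Escher, Hillairet, Lauren\c{c}ot \& Walker \cite{EHLW1,EHLW2}. Bruell \cite{B} studied well-posedness and stability for the capillary driven film. Bruell \& Granero-Belinch\'on \cite{BG} considered data in the Wiener algebra under an explicit size restriction. Like Constantin, C\'ordoba, Gancedo \& Strain \cite{CCGS} for the Muskat problem, they use a Wiener norm as a Lyapunov functional. Their argument consists of estimates for eight nonlinear terms, a continuation argument, a Galerkin scheme and a compactness theorem.

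Compactness can be avoided by a contraction argument in Wiener spaces, as in Duchon \& Robert \cite{DR} and Ambrose \cite{A}. Recently Fanelli, Granero-Belinch\'on, Magliocca \& Pageard \cite{FGMP} treated a class of scalar fourth order equations by a fixed point argument, with an unspecified smallness constant. A contraction needs a Lipschitz estimate for the nonlinearity, and in its usual form it gives a smaller range of data than the Lyapunov inequality does.

\subsection{Aim and outline}
Our aim is to obtain existence directly from the two estimates behind the Lyapunov inequality, with no loss in the constants. We multiply the data by a variable $z$, expand the solution in powers of $z$, and measure the partial sums in the Wiener algebra of the two variables $(z,x)$. Each coefficient solves a linear system with constant coefficients. Adding a term to a partial sum can only increase its dissipation, so each partial sum absorbs the nonlinearity produced by the previous one.

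Expansions in powers of the data are classical. They appear in Cauchy's method of majorants, in Oseen's series for the Navier--Stokes equations (see \cite{LR}), and in Wild's solution of the Boltzmann equation \cite{W}, which is closest in spirit to our construction. The linear estimate in Lemma~\ref{lem:lin} comes from \cite{BG}, and the uniqueness proof is a standard energy argument. The step we add is \eqref{eq:key}. No result of the papers cited is used in the proofs.

\medskip

For $\cS=0$ we recover \cite[Theorem 1]{BG} with a weaker size restriction, a faster decay rate and unconditional uniqueness. The only change is that a misprinted $H^2$, which cannot hold, is replaced by $H^1$ (Remark~\ref{rem:H2}).

For $\cS>0$ we do \emph{not} prove \cite[Theorem 2]{BG} as it stands. That statement is false as printed, and its proof rests on an inequality that fails. Our version asks for one more derivative of the data. We leave open whether the statement in \cite{BG} holds for all its data once its regularity assertions are corrected. All references to \cite{BG} are to the arXiv version.

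Section~\ref{S:P} introduces the algebra in which we work, and Section~\ref{S:M} states the results. Sections~\ref{S:T1} and~\ref{S:T2} contain the proofs for $\cS=0$ and $\cS>0$.

\section{Preliminaries}\label{S:P}

For $r\geq0$, the Wiener space $\dot A^r$ consists of the functions on $\TT$ for which $\|g\|_{\dot A^r}:=\sum_k|k|^r|\hat g(k)|$ is finite, where $0^0=1$. We need the same spaces with an additional variable $|z|\leq1$. Fix $\lambda\geq0$, put $\omega(k):=1+\lambda|k|$, and define
\[
\|g\|_r:=\sum_{n\geq0}\sum_{k\in\ZZ}\omega(k)|k|^r|\hat g(n,k)|
\qquad\text{for}\qquad
g=\sum_{n\geq0}\sum_{k\in\ZZ}\hat g(n,k)z^ne^{ikx}.
\]
The norm of a pair is the sum of the norms of its components. Since $\omega(k+l)\leq\omega(k)\omega(l)$, the space $\WW:=\{g:\|g\|_0<\infty\}$ is a Banach algebra with $\|1\|_0=1$. We use the following facts.
\begin{itemize}
\item We have $\|\pax g\|_r=\|g\|_{r+1}$. If $g$ has zero mean in $x$, then $\|g\|_r$ is nondecreasing in $r$.
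\item H\"older's inequality and the bound $|kl|\leq k^2+l^2/4$ give
\begin{align}
\|g\|_r&\leq\|g\|_0^{1-r/s}\|g\|_s^{r/s}\qquad(0<r<s),\label{eq:interp}\\
\|v\|_1\|g\|_1&\leq\|v\|_0\|g\|_2+\tfrac14\|g\|_0\|v\|_2.\label{eq:young}
\end{align}
\item Let $[z^n]g$ be the coefficient of $z^n$, and let $\Pi_n$ delete the powers of $z$ above $n$. Both $\Pi_n$ and evaluation at $z=1$ commute with $\pax$ and do not increase any of the norms. Evaluation is multiplicative.
\end{itemize}

\section{Reformulation and main results}\label{S:M}

\subsection{Reformulation}
Let $\bh,\bG>0$ be the means of the initial height and concentration. We use the unknown $u=(f,\Theta):=(h-\bh,\Gamma-\bG)$, whose initial value $u_0=(f_0,\Theta_0)$ has zero mean. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:u}
\pat u=\pax J(u),\qquad J(u):=m_1(u)\pax f+m_2(u)\pax\Theta-m_3(u)\pax^3f,
\end{equation}
with the vector coefficients
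\[
m_1=\Big(\frac{\cG}{3}h^2-\frac{\cA}{h^2}\Big)\Big(h,\frac32\Gamma\Big),\qquad
m_2=\Big(\frac{h^2}{2},\,h\Gamma+\cD\Big),\qquad
m_3=\frac{\cS}{3}h^2\Big(h,\frac32\Gamma\Big).
\]
We write $\pax J(u)=\cL u+N(u)$, where $\cL$ is obtained by replacing each $m_i(u)$ with $m_i(0)$, and $N$ by replacing it with $m_i(u)-m_i(0)$.

\subsection{Main results}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{eq:u} on $[0,T)$ is a bounded pair $u$ such that $h$ has a positive lower bound, $\pax u$ and $\cS\pax^3f$ are integrable, and
\[
\int_\TT u_0\cdot\phi(0)\,dx+\int_0^T\!\!\int_\TT\big(u\cdot\pat\phi-J(u)\cdot\pax\phi\big)\,dx\,dt=0
\]
for all $\phi\in C_c^\infty([0,T)\times\TT;\mathbb R^2)$. It is \emph{global} if this holds for every $T$.
\end{definition}

Up to integration by parts in the linear terms, this is the identity in \cite[Definition 1]{BG}. The solutions in the theorems of \cite{BG} satisfy $\sup(|f|+|\Theta|)<\bh$, so they are covered by Definition~\ref{def}.

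We begin with the gravity driven film. Set
\[
a:=\frac{\cG}{3}\bh^2-\frac{\cA}{\bh^2},\qquad \mu:=\bh-\frac32\bG,
\]
and
\begin{align*}
\fC_1&:=a\bh-\tfrac32|a|\bG,& K_1&:=\bh+\tfrac{34}{3}\cG\bh^2,\\
\fC_2&:=\bh\bG+\cD-\tfrac12\bh^2,& K_2&:=\tfrac{13}{2}\bh+\cG\bh^2.
\end{align*}

\begin{theorem}[Global solutions for $\cS=0$]\label{T1}
Let $f_0,\Theta_0\in\dot A^0$ and $E:=\|f_0\|_{\dot A^0}+\|\Theta_0\|_{\dot A^0}$. Suppose that
\[
\gamma_1:=\fC_1-K_1E>0,\qquad\gamma_2:=\fC_2-K_2E>0.
\]
Then \eqref{eq:u} has a global weak solution with
\[
f,\Theta\in C([0,\infty);\dot A^0)\cap L^1(0,\infty;\dot A^2).
\]
With $\delta:=\min\{\gamma_1,\gamma_2\}$, it satisfies
\[
\|f(t)\|_{L^\infty}+\|\Theta(t)\|_{L^\infty}\leq\|f(t)\|_{\dot A^0}+\|\Theta(t)\|_{\dot A^0}\leq Ee^{-\delta t}.
\]
For every $T$, it is the only weak solution on $[0,T)$ with $\pax u\in L^2(0,T;L^\infty)$.
\end{theorem}

\begin{remark}\label{rem:compare}
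The constants $\fC_1,\fC_2$ are those of \cite[Theorem 1]{BG}. That theorem assumes in addition $E<\min\{\bh,\bG\}$, and in place of $K_1,K_2$ it has the larger constants
\begin{align*}
\Lambda_1&=K_1+\bG+4\cG\bh\bG+\frac{\cA}{\bh^2}q(2+q)+\frac{3\cA}{2\bh^3}q^2\Big(7\bG+\frac32\bh+4q\bG\Big),\\
\Lambda_2&=K_2+2\bG+\frac{3\cA}{4\bh^2}q^2,\qquad\text{where }q=(1-E/\bh)^{-1}.
\end{align*}
Thus its hypotheses imply ours, and its decay rate is at most $\delta$. By \eqref{eq:interp} our solution lies in $L^{2/r}(0,\infty;\dot A^r)$ for $0\leq r\leq2$. Hence
\[
f,\Theta\in L^{2/r}(0,T;W^{r,\infty})\cap L^1(0,T;C^2)\cap L^2(0,T;H^1).
\]
Finally, our uniqueness class contains every weak solution in $L^1(0,T;\dot A^2)$, which is the class used in \cite{BG}, because $\|\pax u\|_{L^\infty}^2\leq C\|u\|_{L^\infty}\|\pax^2u\|_{L^\infty}$.
\end{remark}

\begin{remark}\label{rem:H2}
The statement in \cite{BG} lists $L^2(0,T;H^2)$, whereas the proof there gives $L^2(0,T;H^1)$. The former is impossible in general. Indeed, by the inequality
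\begin{equation}\label{eq:GN}
\|\pax g\|_{L^4}^2\leq3\|g\|_{L^\infty}\|\pax^2g\|_{L^2},
\end{equation}
a weak solution in $L^2(0,T;H^2)$ has $\pat u\in L^2(0,T;L^2)$, and therefore $u_0\in H^1$. This excludes the admissible data
\begin{equation}\label{eq:lac}
f_0=\varepsilon\cos x,\qquad\Theta_0=\varepsilon\sum_{j\geq1}j^{-2}\cos(2^jx),\qquad0<\varepsilon\ll1.
\end{equation}
\end{remark}

For the capillary driven film we also set
\begin{equation}\label{eq:lambda}
b:=\frac{\cS}{3}\bh^2,\qquad\fC_3:=b\mu,\qquad K_3:=\frac{25}{3}\cS\bh^2,\qquad
\lambda:=\min\Big\{\frac15,\frac{\sqrt{\cS\bh}}{10}\Big\}.
\end{equation}

\begin{theorem}[Global solutions for $\cS>0$]\label{T2}
Let $f_0,\Theta_0\in\dot A^1$ and
\[
E:=\sum_{k\in\ZZ}(1+\lambda|k|)\big(|\hat f_0(k)|+|\hat\Theta_0(k)|\big).
\]
Suppose that
\[
\gamma_1:=\fC_1-K_1E>0,\qquad\gamma_2:=\fC_2-\big(K_2+\tfrac12\cS\bh^2\big)E>0.
\]
Then $\gamma_3:=\fC_3-K_3E>0$, and \eqref{eq:u} has a global weak solution with
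\[
f\in C([0,\infty);\dot A^1)\cap L^1(0,\infty;\dot A^5),\qquad
\Theta\in C([0,\infty);\dot A^1)\cap L^1(0,\infty;\dot A^3).
\]
With $\delta:=\min\{\gamma_1+\gamma_3,\gamma_2\}$, it satisfies
\[
\|f(t)\|_{L^\infty}+\|\Theta(t)\|_{L^\infty}\leq Ee^{-\delta t}.
\]
For every $T$, it is the only weak solution on $[0,T)$ with $\pax u,\pax^3f\in L^2(0,T;L^\infty)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{BG} one has $\lambda=0$, the larger constants $\Lambda_1,\Lambda_2$ and $\Lambda_3=K_3+7\cS\bh\bG$, and the rate $\min\{\gamma_1,\gamma_2,\gamma_3\}$. Uniqueness is asserted there in the different class $L^1(0,T;\dot A^4\times\dot A^2)$. By interpolation, our solution has all the regularity listed in that theorem, including $\Theta\in L^{4/r}(0,T;W^{r,\infty})$ for $0\leq r<2$. Note that $\lambda\to0$ as $\cS\to0$, so the size condition turns into that of Theorem~\ref{T1}.
\end{remark}

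\section{Proof of Theorem \ref{T1}: The gravity driven film}\label{S:T1}

We first prove one estimate for $\cL$ and one for $N$. Together they bound the partial sums of the series, which gives existence and decay. Uniqueness is treated last. In this section $\lambda=0$, although the value of $\lambda$ plays no role in the estimates.

\subsection{\emph{A priori} estimates}\label{ss:e}
The hypothesis $\gamma_1>0$ gives $\fC_1>0$. This forces $a>0$ and $\mu>0$, so that $\fC_1=a\mu$. Since $a\leq\cG\bh^2/3$, we obtain
\begin{equation}\label{eq:small}
\cA<\frac13\cG\bh^4,\qquad\bG<\frac23\bh,\qquad E<\frac{3a\mu}{34\,\cG\bh^2}\leq\frac{\mu}{34}<\frac{\bh}{34}.
\end{equation}
For a pair $u=(f,\Theta)$ in $\WW$, define
\[
Q(u):=K_1\|f\|_2+K_2\|\Theta\|_2,\qquad P(u):=\gamma_1\|f\|_2+\gamma_2\|\Theta\|_2.
\]

\begin{lem}\label{lem:lin}
Let $F\in L^1(0,\infty;\WW)$ and $v(0)\in\WW$ be pairs with zero mean in $x$. Then the solution of $\pat v=\cL v+F$ has zero mean, is absolutely continuous with values in $\WW$, and satisfies
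\[
\frac{d}{dt}\|v\|_0+EQ(v)+P(v)\leq\|F\|_0\qquad\text{for a.e. }t>0.
\]
\end{lem}

\begin{proof}
Write $v=(f,\Theta)$ and $p=a$. For each $(n,k)$ the equation is the linear system
\begin{align*}
\pat\hat f&=-k^2\big(p\bh\hat f+\tfrac12\bh^2\hat\Theta\big)+\hat F_1,\\
\pat\hat\Theta&=-k^2\big(\tfrac32p\bG\hat f+(\bh\bG+\cD)\hat\Theta\big)+\hat F_2,
\end{align*}
which defines $v$. Passing to moduli and adding, we get
\[
\pat\big(|\hat f|+|\hat\Theta|\big)+k^2\big(p\mu|\hat f|+\fC_2|\hat\Theta|\big)\leq|\hat F_1|+|\hat F_2|.
\]
Integrate between any two times, multiply by $\omega(k)$ and sum. This gives the inequality in integrated form. In particular $\cL v\in L^1(0,\infty;\WW)$, so $v$ is absolutely continuous, and we may differentiate.
\end{proof}

\begin{lem}\label{lem:nonlin}
If $\|u\|_0\leq E$ and $Q(u)<\infty$, then $\|N(u)\|_0\leq EQ(u)$.
\end{lem}

\begin{proof}
Put $\rho=34/33$. By \eqref{eq:small} and the Neumann series,
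\[
\|h\|_0\leq\rho\bh,\qquad\|h^{-1}\|_0\leq\rho/\bh,\qquad\|\Gamma\|_0\leq0.7\,\bh.
\]
The derivatives of the coefficients are
\begin{align*}
\partial_fm_1&=\big(\cG h^2+\cA h^{-2},\ \cG h\Gamma+3\cA h^{-3}\Gamma\big),&\partial_fm_2&=(h,\Gamma),\\
\partial_\Theta m_1&=\big(0,\ \tfrac12\cG h^2-\tfrac32\cA h^{-2}\big),&\partial_\Theta m_2&=(0,h).
\end{align*}
Since $\cA<\cG\bh^4/3$ and $\frac43\rho^2+0.7\rho+0.7\rho^3<3$, both derivatives of $m_i$ have norm at most $L_i$, where $L_1:=3\cG\bh^2$ and $L_2:=2\bh$. Integration along the segment from $0$ to $u$ and the chain rule give
\begin{equation}\label{eq:coef}
\|m_i(u)-m_i(0)\|_0\leq L_iE,\qquad\|\pax m_i(u)\|_0\leq L_i\|u\|_1.
\end{equation}
Let $g_1=f$ and $g_2=\Theta$. By \eqref{eq:young},
\[
\big\|\pax\big[(m_i(u)-m_i(0))\pax g_i\big]\big\|_0
\leq L_i\big(E\|g_i\|_2+\|u\|_1\|g_i\|_1\big)
\leq L_iE\big(2\|g_i\|_2+\tfrac14\|u\|_2\big).
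\]
The sum over $i=1,2$ is
\begin{equation}\label{eq:sum}
E\Big[\big(\tfrac12\bh+\tfrac{27}{4}\cG\bh^2\big)\|f\|_2+\big(\tfrac92\bh+\tfrac34\cG\bh^2\big)\|\Theta\|_2\Big]
\leq E\big[K_1\|f\|_2+(K_2-2\bh)\|\Theta\|_2\big].
\end{equation}
This is at most $EQ(u)$.
\end{proof}

\subsection{Existence of a global solution}\label{ss:ex}
Starting from $U_0:=0$, define functions $v_n(t,x)$ for $n\geq1$ and partial sums $U_n:=zv_1+\dots+z^nv_n$ by
\[
\pat v_n=\cL v_n+[z^n]N(U_{n-1}),\qquad v_1(0)=u_0,\qquad v_n(0)=0\quad(n\geq2).
\]
Every term in the Taylor expansion of $N$ is at least quadratic. Therefore
\begin{equation}\label{eq:tri}
[z^j]N(U)=[z^j]N(\Pi_{j-1}U)\quad(j\geq1)\qquad\text{whenever }[z^0]U=0,
\end{equation}
and the recursion can be written as
\[
\pat U_n=\cL U_n+\Pi_nN(U_{n-1}),\qquad U_n(0)=zu_0.
\]

We claim that every $U_n$ is well defined and satisfies
\begin{equation}\label{eq:claim}
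\frac{d}{dt}\|U_n\|_0+P(U_n)\leq0.
\end{equation}
This is trivial for $n=0$. If it holds for $n-1$, then $\|U_{n-1}\|_0\leq E$ at all times, and $P(U_{n-1})$ is integrable in time, hence so is $Q(U_{n-1})$. By Lemma~\ref{lem:nonlin}, $N(U_{n-1})\in L^1(0,\infty;\WW)$. It has zero mean because it is an $x$-derivative. So Lemma~\ref{lem:lin} defines $U_n$, and since $U_{n-1}=\Pi_{n-1}U_n$,
\begin{equation}\label{eq:key}
\frac{d}{dt}\|U_n\|_0+EQ(U_n)+P(U_n)\leq\|N(U_{n-1})\|_0\leq EQ(U_{n-1})\leq EQ(U_n).
\end{equation}
This proves \eqref{eq:claim}.

Now let $U:=\sum_{n\geq1}z^nv_n$. Its norms are the increasing limits of those of $U_n$, so
\[
\|U(t)\|_0+\int_0^tP(U)\,d\tau\leq E\qquad\text{for all }t\geq0.
\]
By Lemma~\ref{lem:nonlin}, $N(U)\in L^1(0,\infty;\WW)$. By \eqref{eq:tri}, the equation $\pat U=\cL U+N(U)$ holds coefficient by coefficient, and Lemma~\ref{lem:lin} shows that $U$ is absolutely continuous in $\WW$. Setting $z=1$, we find that
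\[
u:=\sum_{n\geq1}v_n
\]
solves \eqref{eq:u} with $u(0)=u_0$ and has the stated regularity. It is real because every $v_n$ is real.

\subsection{Exponential decay}\label{ss:decay}
Since $U_n$ has zero mean, $P(U_n)\geq\delta\|U_n\|_0$. Hence \eqref{eq:claim} gives $\|U_n(t)\|_0\leq Ee^{-\delta t}$ for all $n$, and so $\|u(t)\|_0\leq\|U(t)\|_0\leq Ee^{-\delta t}$.

\subsection{Uniqueness}\label{ss:un}
In this subsection $\|\cdot\|$ is the norm of $L^2(\TT)$. By \eqref{eq:interp}, $\pax u\in L^2(0,T;L^\infty)$. Let $\tilde u$ be another weak solution with this property, and put
\[
w=(\varphi,\vartheta):=\tilde u-u,\qquad\xi:=a\pax\varphi,\qquad\eta:=\pax\vartheta.
\]
Then
\begin{equation}\label{eq:w}
\pat w=\pax\Big[\xi\big(\bh,\tfrac32\bG\big)+\eta\big(\tfrac12\bh^2,\bh\bG+\cD\big)+R\Big],
\end{equation}
where
\[
R=\big(m_1(u)-m_1(0)\big)\pax\varphi+\big(m_2(u)-m_2(0)\big)\pax\vartheta
+\big(m_1(\tilde u)-m_1(u)\big)\pax\tilde f+\big(m_2(\tilde u)-m_2(u)\big)\pax\tilde\Theta.
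\]
The $m_i$ are Lipschitz on compact subsets of $\{h>0\}$. Together with \eqref{eq:coef}, this shows that both components of $R$ satisfy
\begin{equation}\label{eq:R}
\|R_j\|\leq\varepsilon_1\|\xi\|+\varepsilon_2\|\eta\|+\kappa(t)\|w\|
\end{equation}
for some $\kappa\in L^2(0,T)$. Here $\varepsilon_1=L_1E/a<\frac{9}{34}\mu$ by \eqref{eq:small}, and $\varepsilon_2=L_2E<\frac4{13}\fC_2$ because $\gamma_2>0$. As $2\varepsilon_1<\mu$ and $2\varepsilon_2<\fC_2$, we have
\[
\alpha_1:=\bh-\varepsilon_1>\beta_1:=\tfrac32\bG+\varepsilon_1,\qquad
\alpha_2:=\bh\bG+\cD-\varepsilon_2>\beta_2:=\tfrac12\bh^2+\varepsilon_2.
\]
Since $\pat w\in L^2(0,T;H^{-1})$, we may test \eqref{eq:w} with $(\alpha_1a\varphi,\alpha_2\vartheta)\in L^2(0,T;H^1)$. For $Y:=\alpha_1a\|\varphi\|^2+\alpha_2\|\vartheta\|^2$ this yields
\[
\tfrac12Y'\leq-\alpha_1^2\|\xi\|^2-\alpha_2^2\|\eta\|^2+(\alpha_1\beta_2+\alpha_2\beta_1)\|\xi\|\|\eta\|
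+\kappa\|w\|\big(\alpha_1\|\xi\|+\alpha_2\|\eta\|\big).
\]
The quadratic form in $\|\xi\|,\|\eta\|$ is negative definite, because $\alpha_1\beta_2+\alpha_2\beta_1<2\alpha_1\alpha_2$. Young's inequality gives $Y'\leq C\kappa^2Y$. Since $Y(0)=0$, Gronwall's lemma shows that $w=0$. This completes the proof of Theorem~\ref{T1}.\qed

\section{Proof of Theorem \ref{T2}: The capillary driven film}\label{S:T2}

We now take $\lambda$ as in \eqref{eq:lambda}, so that again $E=\|u_0\|_0$. The bounds \eqref{eq:small} still hold, and they give $\gamma_3=b(\mu-25E)>0$. It remains to account for the coefficient $m_3$.

\subsection{\emph{A priori} estimates, existence and decay}
Set
\begin{align*}
Q(u)&:=K_1\|f\|_2+\big(K_2+\tfrac12\cS\bh^2\big)\|\Theta\|_2+K_3\|f\|_4,\\
P(u)&:=\gamma_1\|f\|_2+\gamma_2\|\Theta\|_2+\gamma_3\|f\|_4.
\end{align*}
Lemma~\ref{lem:lin} holds with the same proof, now with $p=a+bk^2$.

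To extend Lemma~\ref{lem:nonlin}, we start with the one product for which the weight is needed. From $\omega(k+l)\leq\omega(k)+\lambda|l|$ and $\lambda|k|\leq\omega(k)$ we get
\[
\frac{\omega(k+l)}{\omega(k)\omega(l)}|k||l|^3\leq\frac{|k|l^2}{\lambda}+l^4\leq8l^4+\frac{k^2}{28\lambda^2}.
\]
Consequently
\[
\|\pax\Theta\,\pax^3f\|_0\leq8\|\Theta\|_0\|f\|_4+\frac{1}{28\lambda^2}\|f\|_0\|\Theta\|_2.
\]
Let $\|u\|_0\leq E$. The derivatives $\partial_fm_3=\cS(h^2,h\Gamma)$ and $\partial_\Theta m_3=\cS(0,h^2/2)$ have norms at most $2\cS\bh^2$ and $0.54\,\cS\bh^2$. Hence $\|m_3(u)-m_3(0)\|_0\leq2\cS\bh^2E$. Also $\|f\|_1\|f\|_3\leq E\|f\|_4$ by \eqref{eq:interp}. Therefore
\begin{align*}
\big\|\pax\big[(m_3(u)-m_3(0))\pax^3f\big]\big\|_0
&\leq\cS\bh^2\big(4E\|f\|_4+0.54\,\|\pax\Theta\,\pax^3f\|_0\big)\\
&\leq E\Big(K_3\|f\|_4+\frac{\cS\bh^2}{50\lambda^2}\|\Theta\|_2\Big).
\end{align*}
By the choice of $\lambda$, the last fraction equals $\max\{\frac12\cS\bh^2,2\bh\}$. Adding \eqref{eq:sum} gives $\|N(u)\|_0\leq EQ(u)$.

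Subsections~\ref{ss:ex} and~\ref{ss:decay} use only the two lemmas and the inequality $P\geq\delta\|\cdot\|_0$ for pairs of zero mean. They therefore apply unchanged. The stated regularity follows because $\lambda>0$.

\subsection{Uniqueness}
We have $\pax u,\pax^3f\in L^2(0,T;L^\infty)$ by interpolation. We repeat Subsection~\ref{ss:un} with $\xi:=a\pax\varphi-b\pax^3\varphi$. By Parseval's identity, $a\|\pax\varphi\|\leq\|\xi\|$ and $b\|\pax^3\varphi\|\leq\|\xi\|$. Equation \eqref{eq:w} holds with
\[
-\big(m_3(u)-m_3(0)\big)\pax^3\varphi-\big(m_3(\tilde u)-m_3(u)\big)\pax^3\tilde f
\]
added to $R$. Thus \eqref{eq:R} holds with $\varepsilon_1=L_1E/a+6E<\frac{15}{34}\mu$, and still $2\varepsilon_1<\mu$. Testing with $(\alpha_1(a\varphi-b\pax^2\varphi),\alpha_2\vartheta)$ gives the same differential inequality for
\[
Y:=\alpha_1\big(a\|\varphi\|^2+b\|\pax\varphi\|^2\big)+\alpha_2\|\vartheta\|^2.
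\]
Hence $w=0$, and Theorem~\ref{T2} is proved.\qed

\subsection{Obstructions to the unweighted statement}
This subsection is not needed for the proofs above. It explains why Theorem~\ref{T2} differs from \cite[Theorem 2]{BG}.

The proof in \cite[Subsection 5.1]{BG} uses the inequality
\[
\|\Theta\|_{\dot A^1}\|f\|_{\dot A^3}\leq\big(\|f\|_{\dot A^0}+\|\Theta\|_{\dot A^0}\big)\big(\tfrac14\|\Theta\|_{\dot A^2}+\tfrac34\|f\|_{\dot A^4}\big).
\]
For $f=\varepsilon\cos(jx)$ and $\Theta=\varepsilon\cos(j^2x)$ it reads $j^5\leq2j^4$, which is false for $j\geq3$. Changing the constants cannot restore the Lyapunov inequality. Take this pair as initial data, with $\varepsilon$ small and fixed. All terms of $\pax J(u_0)$ are $O(j^4)$ in $\dot A^0$, except $-\frac{\cS}{2}h^2\pax\Theta\,\pax^3f$. That term has norm of exact order $j^5$, and for $j>4$ it contains only frequencies absent from $u_0$. So for large $j$ the unweighted Wiener norm of a smooth solution initially \emph{increases}.

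The statement itself fails because of the assertion $\Theta\in L^{4/r}(0,T;W^{r,\infty})$.

\begin{prop}
Let $\cS>0$ and let $f_0$ be smooth. Suppose that $u$ is a weak solution with
\[
|f|\leq\bh/34,\qquad\pax u\in L^4(0,T;L^\infty),\qquad\pax^3f\in L^{4/3}(0,T;L^\infty).
\]
Then $\hat\Theta_0(k)=O(|k|^{-1/4})$.
\end{prop}

\begin{proof}
Let $\kappa:=1+\|\pax u\|_{L^\infty}\in L^4(0,T)$. Since $\pat f\in L^{4/3}(0,T;H^{-1})$ and $f\in L^4(0,T;H^1)$, we may test the first equation with $f-f_0$. Integration by parts and \eqref{eq:GN} give
\[
\int_\TT h^3\pax f\,\pax^3f=-\int_\TT h^3(\pax^2f)^2+2\int_\TT h(\pax f)^4\leq-\frac{\bh^3}{2}\|\pax^2f\|_{L^2}^2.
\]
After one integration by parts, the remaining terms are bounded by $C\kappa^2+C\kappa\|\pax^2f\|_{L^2}$. Hence, for $0<\tau<T$,
\[
\int_0^\tau\|\pax^2f\|_{L^2}^2\,dt\leq C\int_0^\tau\kappa^2\,dt\leq C\tau^{1/2}.
\]
The second component of the flux satisfies $|\hat J_2(k)|\leq C\kappa+C(|k|+\kappa)\|\pax^2f\|_{L^2}$, again after an integration by parts. Moreover $|\hat\Theta(k)|\leq\kappa/|k|$ for $k\neq0$. Therefore
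\[
|\hat\Theta_0(k)|\leq\frac1\tau\int_0^\tau|\hat\Theta(k)|\,dt+|k|\int_0^\tau|\hat J_2(k)|\,dt
\leq C\big(|k|^{-1}\tau^{-1/4}+k^2\tau^{3/4}+|k|\tau^{1/2}\big).
\]
For large $|k|$, choose $\tau=|k|^{-3}$.
\end{proof}

For the data \eqref{eq:lac}, the solution asserted in \cite[Theorem 2]{BG} would satisfy the hypotheses of the proposition, but $\Theta_0$ violates its conclusion. The exponent $4/r$ is presumably a misprint for $2/r$, which appears in the proof there. With that correction, and without the requirement $\Theta\in L^1(0,T;W^{3,1})$ of \cite[Definition 1]{BG}, the theorem may well be true. By the first example above, it cannot be proved by showing that the unweighted Wiener norm decreases.

\end{document}
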